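\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\title{Locality via Seven Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code has the $s$-Disjoint-Repair-Group Property ($s$-DRGP) if each symbol can be recovered from each of $s$ disjoint sets of other symbols. Frank-Fischer, Guruswami and Wootters proved that there are linear codes of length $N$ and co-dimension $O(N^{.714})$ with the $s$-DRGP for $s \sim N^{1/4}$. We prove their theorem in a few lines. We use essentially the wedge-lifted codes of Hastings, Kanne, Li and Wootters, and we recover the better exponent $.702$ of that work. The new step is to notice that every parity check of these codes has the form $1+P^{s-1}$, where $P$ is a combination of seven fixed monomials. In characteristic two, this bounds the co-dimension by $7^{\log_2 s}$, with no need to determine which polynomials belong to the code.
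\end{abstract}

\section{Introduction}

An error-correcting code has \emph{locality} when one symbol of a codeword can be learned from a small part of the rest. One way to measure locality is to ask for many ways of learning each symbol, no two of which read a common position. If there are always $s$ such ways, the code has the \emph{$s$-Disjoint-Repair-Group Property} ($s$-DRGP). For a code of length $N$ and dimension $K$, the price of this property is the \emph{co-dimension} $N-K$, which we would like to keep small.

Co-dimension $O(s\sqrt N)$ is achievable for all $s \le \sqrt N$~\cite{FVY15}. Frank-Fischer, Guruswami and Wootters~\cite{FGW17} were the first to beat this bound with $s \ll \sqrt N$. Their main theorem says that for $q=2^\ell$ with $\ell$ even, there is a linear code over $\F_q$ of length $N=q^2-1$ and co-dimension $O(N^{.714})$ with the $(\sqrt q-2)$-DRGP. The goal of this note is a simple proof of that theorem.

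\paragraph{Contributions.} Our contributions are proofs; the bounds below were already known.
\begin{enumerate}
\item \textbf{A short proof of the theorem of~\cite{FGW17}.} For the same lengths and alphabets, we obtain the $\sqrt q$-DRGP with co-dimension $O(N^{.702})$, matching~\cite{HKLW21}. The proof uses only the basic arithmetic of finite fields.
\item \textbf{A short analysis of the original code.} The theorem of~\cite{FGW17} does not bound the size of the repair groups, but the code built there has smaller groups than the one in our main proof. As a separate supplement, we recover the bound $O(N^{.714})$ for that code too.
\end{enumerate}

\subsection{Background and related work}

\begin{definition}
Let $\cC \subseteq \F^\Omega$ be a code whose positions are indexed by $\Omega$. A \emph{repair group} for $p\in\Omega$ is a set $S\subseteq\Omega\setminus\{p\}$ such that, for $c\in\cC$, the symbol $c_p$ is a function of $c|_S$. The code has the \emph{$s$-DRGP} if each position has $s$ pairwise disjoint repair groups.
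\end{definition}

\paragraph{Small and large $s$.}
For small $s$, this property is close to the one that defines PIR codes~\cite{FVY15}; see~\cite{BGNY26} for recent results. Already for $s=2$, a linear code needs co-dimension $\Omega(\sqrt N)$~\cite{RV16}. For $s=\Omega(N)$, one arrives at locally correctable codes with a constant number of queries; see~\cite{KT00} and the discussion in~\cite{FGW17}.

\paragraph{Intermediate $s$.}
At $s=\sqrt N$, the classical affine geometry codes have co-dimension $N^{\log_4 3}$. They are a special case of the lifted codes of Guo, Kopparty and Sudan~\cite{GKS13}, and consist of the functions on $\F_q^2$ that sum to zero on every line.

The \emph{partially lifted codes} of~\cite{FGW17} impose this condition on only some lines. Their analysis classifies monomials using Lucas' Theorem, and then combines monomials outside the code into binomials inside it. It finishes with a three-state recursion that tracks the carries in binary addition.

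Li and Wootters~\cite{LW19} obtained co-dimension $O(s^{.585}\sqrt N)$ from lifted multiplicity codes. At $s=N^{1/4}$ their alphabet has superpolynomial size, so this does not imply the theorem of~\cite{FGW17}.

The work closest to ours is that of Hastings, Kanne, Li and Wootters~\cite{HKLW21}. Their \emph{wedge-lifted codes} replace lines by \emph{wedges}, which are unions of concurrent lines whose slopes form a coset of a multiplicative subgroup. This gives co-dimension $O(N^{.702})$ at $s\sim N^{1/4}$, even for binary codes, and it gives the simplest earlier proof that we know. That proof needs no binomials or carries. It still computes the sum of each monomial over each wedge, uses Lucas' Theorem to turn the result into conditions on the binary digits of the exponents, and counts the exponents that satisfy those conditions.

\subsection{Parity checks, and our approach}

The proofs above exhibit many independent codewords. We instead exhibit a small spanning set for the parity checks. The idea of using wedges as checks belongs to~\cite{HKLW21}. What we add is that the relevant wedges are cut out by equations that take values in a subfield and involve only seven monomials. This removes the sums over wedges, the classification of monomials, and the counting problem.

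The remaining ingredient is classical: the $(2^m-1)$-st power of a linear combination factors into $m$ linear combinations of the same length. This explains the formula for the $2$-rank of the point--hyperplane incidence matrix~\cite{Smi69}, and such factorizations are used by Blokhuis and Moorhouse~\cite{BM95} to study quadrics. A dual view of lifted codes, for $s=\sqrt N$, also appears in an appendix of~\cite{LW19}. Our proofs do not rely on any of the cited results.

\paragraph{Outline.} Section~\ref{sec:overview} fixes notation and states the main theorem, and Section~\ref{sec:main} proves it. Section~\ref{sec:other}, which the main theorem does not need, applies the method to other sets of checks.

\section{Technical Overview}\label{sec:overview}

\subsection{Notation and basic definitions}

Throughout, $q=2^\ell$ with $\ell=2m\ge 2$, and $r=\sqrt q=2^m$. Thus $\F_r=\{z\in\F_q : z^r=z\}$ is a subfield of $\F_q$. We use three standard facts.
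\begin{itemize}
\item[(F1)] For $z,w\in\F_q$ and $j \geq 0$, we have $(z+w)^{2^j}=z^{2^j}+w^{2^j}$.
\item[(F2)] For $z\in\F_q$, the \emph{norm} $z^{r+1}$ lies in $\F_r$, since $(z^{r+1})^r=z^{q+r}=z^{r+1}$.
\item[(F3)] For $z\in\F_r$, the value of $1+z^{r-1}$ is $1$ if $z=0$, and $0$ otherwise.
\end{itemize}
Positions are indexed by $\Omega=\F_q^2\setminus\{(0,0)\}$, so the length is $N=q^2-1=16^m-1$. We omit the origin only to match the length in~\cite{FGW17}. All spans are over $\F_q$.

\subsection{Codes from families of sets}

A family $\cS$ of subsets of $\F_q^2$ defines the linear code
\[
\cC(\cS)=\Big\{c\in\F_q^{\Omega} \;:\; \sum_{p\in S\cap\Omega}c_p=0 \text{ for all } S\in\cS\Big\}.
\]

\begin{observation}\label{obs}
Suppose that each point lies in $s$ sets of $\cS$, any two of which meet only at that point. Suppose also that the indicator functions of the sets in $\cS$ all lie in the span of $R$ functions $\F_q^2\to\F_q$. Then $\cC(\cS)$ has the $s$-DRGP and dimension at least $N-R$.
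\end{observation}

Indeed, if $p\in S\cap\Omega$, then the equation for $S$ determines $c_p$ from the other symbols in $S\cap\Omega$. Moreover, the linear system that defines $\cC(\cS)$ has rank at most $R$. We will find a family with $s=r$ and $R=7^m$, which gives the following.

\begin{theorem}\label{thm:main}
For every even $\ell\geq 2$ and $q=2^\ell$, some linear code over $\F_q$ of length $N=q^2-1$ has the $\sqrt q$-DRGP and dimension
\[
K\;\ge\; N-7^{\ell/2}\;=\;N-(N+1)^{\log_{16}7}.
\]
\end{theorem}

Since $\log_{16}7=0.7018\ldots<.714$, and since we may discard repair groups, this contains the main theorem of~\cite{FGW17}.

\section{The Construction and Its Analysis}\label{sec:main}

\begin{construction}\label{cons}
Let $\cW$ consist of the zero sets in $\F_q^2$ of the functions
\[
P_{a,b,\lambda}(x,y)=(y+b)^{r+1}+\lambda\,(x+a)^{r+1},
\qquad a,b\in\F_q,\quad \lambda\in\F_r .
\]
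The code is $\cC(\cW)$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the two hypotheses of Observation~\ref{obs}.

\emph{Repair groups.} Fix $(a,b)$. All $r$ functions $P_{a,b,\lambda}$ vanish at $(a,b)$. If $P_{a,b,\lambda}$ and $P_{a,b,\lambda'}$ both vanish at $(x,y)$, with $\lambda\ne\lambda'$, then $(\lambda-\lambda')(x+a)^{r+1}=0$. So $x=a$, and hence $y=b$.

\emph{Dimension.} Let $P=P_{a,b,\lambda}$. By (F2), $P$ takes values in $\F_r$. By (F3), the indicator function of its zero set is
\begin{equation}\label{eq:key}
1+P^{r-1}\;=\;1+P\cdot P^2\cdot P^4\cdots P^{2^{m-1}}.
\end{equation}
By (F1), $(x+a)^{r+1}=(x^r+a^r)(x+a)$, and likewise for $y+b$. So $P$ lies in the span of the seven monomials
\[
\cM=\{\,1,\ \ x,\ x^r,\ x^{r+1},\ \ y,\ y^r,\ y^{r+1}\,\}.
\]
By (F1) again, $P^{2^j}$ lies in the span of $\{\mu^{2^j}:\mu\in\cM\}$. Multiplying out, we see that~\eqref{eq:key} lies in the span of the $7^m$ products
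\[
\mu_0\,\mu_1^{2}\,\mu_2^{4}\cdots\mu_{m-1}^{2^{m-1}},\qquad \mu_0,\dots,\mu_{m-1}\in\cM,
\]
one of which is the constant $1$. These products do not depend on $a,b,\lambda$, so Observation~\ref{obs} applies with $s=r$ and $R=7^m$.
\end{proof}

\begin{remark}[Binary codes]\label{rem:binary}
The parity-check matrix has entries in $\{0,1\}$, and extending the field does not change the rank of a matrix. Hence the same checks define a binary code with the same dimension and the same repair groups.
\end{remark}

\begin{remark}[Relation to wedges]
The zero set of $P_{a,b,\lambda}$ is the union of the lines through $(a,b)$ whose slope $\alpha$ satisfies $\alpha^{r+1}=\lambda$. For $\lambda\ne0$, these slopes form a coset of the subgroup of order $r+1$ in $\F_q^*$. So, apart from the checks with $\lambda=0$ and the omitted origin, $\cC(\cW)$ is a wedge-lifted code of~\cite{HKLW21}. Its repair groups have size $O(N^{3/4})$.
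\end{remark}

\section{Other Instantiations}\label{sec:other}

\subsection{Lines with slopes in the subfield}

The code of~\cite{FGW17} has repair groups of size only $q-1 \le \sqrt N$. Spanning the parity checks handles this code as well, at the cost of one short count.

\begin{theorem}\label{thm:lines}
Let $\cL$ consist of the lines $y=\alpha x+\beta$ with $\alpha\in\F_r$ and $\beta\in\F_q$. Then $\cC(\cL)$ has the $\sqrt q$-DRGP with repair groups of size at most $q-1$, and its co-dimension is at most $\sqrt2\,(5+\sqrt5)^{\ell/2}=O(N^{.714})$.
\end{theorem}

The code of~\cite{FGW17} imposes only the checks with $\alpha,\beta\neq0$. It therefore contains $\cC(\cL)$ and obeys the same bound.

\begin{proof}
Each point lies on $r$ lines of $\cL$, which gives the repair groups. The indicator function of a line is $1+(y+\alpha x+\beta)^{q-1}$, which lies in the span of the functions $(y+\alpha x)^k$ with $0\le k<q$. Write $k=\sum_{j<m}(u_j+rv_j)2^j$ with $u,v\in\{0,1\}^m$. Using (F1) and $\alpha^r=\alpha$, we get
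\[
(y+\alpha x)^k=\prod_{j<m}\big(y^{2^j}+\alpha^{2^j}x^{2^j}\big)^{u_j}\big(y^{r2^j}+\alpha^{2^j}x^{r2^j}\big)^{v_j}
=\sum_{e\in E(u,v)}\alpha^e\,g_{k,e}(x,y),
\]
where the functions $g_{k,e}$ do not depend on $\alpha$, and $E(u,v)$ is the set of integers $\sum_{j<m} e_j2^j$ with $e_j\in\{0,\dots,u_j+v_j\}$. So the co-dimension is at most $A_m=\sum_{u,v}|E(u,v)|$.

A \emph{run} of a set of integers is a maximal subset of consecutive integers. Let $B_m$ be the number of runs of $E(u,v)$, summed over $u,v\in\{0,1\}^m$. Then $A_0=B_0=1$. Giving $u$ and $v$ new lowest bits with sum $d$ replaces $E=E(u,v)$ by $\{2e+i : e\in E,\ 0\le i\le d\}$. If $E$ has $n$ elements and $\rho$ runs, the new set is as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$d$ & choices of the new bits & elements & runs\\ \hline
$0$ & $1$ & $n$ & $n$\\
$1$ & $2$ & $2n$ & $\rho$\\
$2$ & $1$ & $2n+\rho$ & $\rho$
\end{tabular}
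\end{center}
Indeed, for $d=0$ all the new elements are even. For $d\geq 1$, a run $[e,e']$ becomes $[2e,2e'+d]$, and it stays apart from the next run because $2e'+3$ is missing. Summing over $u,v$ gives
\[
\begin{pmatrix}A_{m+1}\\B_{m+1}\end{pmatrix}
=\begin{pmatrix}7&1\\1&3\end{pmatrix}
\begin{pmatrix}A_m\\B_m\end{pmatrix}.
\]
This matrix is symmetric with eigenvalues $5\pm\sqrt5$, so it stretches Euclidean lengths by a factor of at most $5+\sqrt5$. Hence $A_m\le\sqrt2\,(5+\sqrt5)^m$. Finally, $\log_{16}(5+\sqrt5)=0.7138\ldots$
\end{proof}

The number $A_m$ is essentially the one computed in~\cite{FGW17}. Counting runs takes the place of the case analysis of carries given there.

\subsection{Norms of other degrees}

In Construction~\ref{cons}, we may instead let $x,a$ range over $\F_{r^{d_1}}$ and $y,b$ over $\F_{r^{d_2}}$, and use the norms from these fields to $\F_r$. The norm of $x+a$ is $\prod_{i<d_1}(x^{r^i}+a^{r^i})$. It vanishes only at $x=a$, and it is a combination of $2^{d_1}$ fixed monomials, including $1$. So the proof of Theorem~\ref{thm:main} goes through with $|\cM|=2^{d_1}+2^{d_2}-1$, taking spans over a common extension field. Keeping the origin and arguing as in Remark~\ref{rem:binary}, we obtain a binary linear code with the $r$-DRGP and
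\[
N=r^{d_1+d_2},\qquad N-K\le\big(2^{d_1}+2^{d_2}-1\big)^m .
\]
For $d_1=d_2=d$, this is the general bound $s^{\log_2(2-2^{-d})}\sqrt N$ of~\cite{HKLW21} at $s=N^{1/(2d)}$. The degrees may also differ: $(d_1,d_2)=(1,2)$ gives $s=N^{1/3}$ with co-dimension at most $N^{\log_8 5}\le N^{.774}$.

\section{Conclusion}

At $s=N^{1/4}=2^m$, the bound $s\sqrt N$ equals $8^m$. We have seen that it can be beaten for a simple reason: two shifted norms have four monomials each, and they share the constant term. We have not improved the best known exponent. In particular, lifted multiplicity codes reach co-dimension $O(6^m)$ over very large alphabets~\cite{LW19}, and we do not know whether this is possible over $\F_q$.

\end{document}
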